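\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Diffeomorphism invariance and a single tick of a clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General Relativity is often said to be about relations between events and nothing else. We show that one relation is enough. Call two events related if a freely falling clock can travel from the first to the second in exactly one unit of proper time. For globally hyperbolic, future timelike complete spacetimes of dimension at least three, every bijection of events that preserves this relation in both directions is a smooth isometry. No continuity, symmetry or field equation is assumed. If the clocks may accelerate, the corresponding relation still determines the smooth structure, and it determines the metric of a real-analytic spacetime.
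\end{abstract}
\maketitle

\section{Introduction}

Casariego \cite{Casariego} explains active diffeomorphism invariance as follows. A diffeomorphism moves the events, the metric is adjusted so that all distances are carried along, and the result describes the same physics. The conclusion drawn there, illustrated by comparing clocks, is that the content of General Relativity (GR) is relational. This invites a converse question. If we forget the manifold and keep a bare set of events, how few relations do we need in order to get the spacetime back, up to an active diffeomorphism?

There are two classical answers. The chronological order determines the metric up to a conformal factor \cite{HKM,Malament}. The full time separation function, which records a real number for each pair of events, determines the metric itself \cite[Thm.~4.17]{BEE}. More recent reconstruction theorems supplement the order with volume information \cite{Braun}.

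In flat space a single distance suffices. This is the theorem of Beckman and Quarles \cite{BQ}, extended to Minkowski spacetime by Benz \cite{Benz} and Lester \cite{Lester}. The analogous question for Riemannian manifolds was raised by Mainkar and Schmidt \cite{MS}. The flat proofs use rigid finite configurations of points, which a general metric does not provide. To our knowledge, single-distance theorems in Lorentzian signature have been confined to highly symmetric spacetimes.

Here we prove one for arbitrary smooth metrics, assuming only global hyperbolicity and future timelike completeness. Closed universes, initial singularities and conjugate points are all allowed. In one respect the flat results remain stronger: they treat arbitrary maps that preserve the distance in one direction, whereas we treat bijections that preserve it in both.

Several tools are borrowed. Hawking, King and McCarthy \cite{HKM} obtain smoothness from coordinates defined by light signals, and we do the same with clocks. Regularizing a functional equation by integration is an old device \cite{Aczel}. Lemma~\ref{lem:simple} adapts the fact that a degenerate gradient map has straight fibres \cite{HN}. We assume familiarity with causality theory as presented in \cite{BEE}.

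\section{Clocks and notation}\label{sec:notation}

\begin{defn}
A spacetime $(M,g)$ is \emph{admissible} if it is smooth, connected, time-oriented and globally hyperbolic, has dimension $n\geq3$, and all its timelike geodesics are future complete.
\end{defn}

The signature is $(-,+,\dots,+)$. We write $UM$ for the bundle of future unit timelike vectors, and $v^\flat=g(v,\cdot)$. A clock released at $p$ with velocity $v\in U_pM$ is at $\exp_pv$ one tick later. Set
\begin{equation}
E:UM\to M\times M,\qquad E(v)=(p,\exp_pv).
\end{equation}

\begin{defn}
The \emph{tick relation} is the image $R=E(UM)$. Thus $(p,q)\in R$ if some future timelike geodesic of length one runs from $p$ to $q$.
\end{defn}

The geodesic need not be the longest curve between its endpoints. The length of the longest causal curve is the time separation $d(p,q)$, which is set to zero if there is no such curve. A timelike geodesic of length $d(p,q)$ from $p$ to $q$ is a \emph{maximizer}. We use the following standard facts \cite[Chs.~4, 6, 9]{BEE}.

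(a) Causal diamonds are compact. The function $d$ is finite and continuous, and obeys the reverse triangle inequality on causally ordered triples. A maximizer exists whenever $d>0$. For $c>0$, the set $\{d(p,\cdot)\geq c\}$ is the closure of $\{d(p,\cdot)>c\}$, and its boundary is $\{d(p,\cdot)=c\}$. By completeness $d(p,\cdot)$ is unbounded, so maximizers of every length start at $p$.

(b) Call $(p,q)$ \emph{regular} if a maximizer from $p$ to $q$ can be prolonged beyond $q$ as a maximizer. Then each nearby pair is joined by a unique maximizer, along which the endpoints are not conjugate. Near $(p,q)$ the function $d$ is smooth, and it is analytic if $g$ is. Its partial differentials are
\begin{equation}\label{eq:grad}
\partial_1d=v^\flat,\qquad \partial_2d=-w^\flat,
\end{equation}
where $v$ and $w$ are the initial and final unit velocities. If $x$ is fixed and $y$ moves on a level set of $d(x,\cdot)$, then $y\mapsto v$ is a local diffeomorphism into $U_xM$. The same holds for $x\mapsto w$ with $y$ fixed.

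(c) If $d(p,\cdot)$ is a positive constant on a smooth hypersurface $S$, every maximizer from $p$ to a point $q\in S$ is orthogonal to $S$. Indeed, take $z$ on the maximizer close to $q$. By the reverse triangle inequality, the restriction of $d(z,\cdot)$ to $S$ has a local maximum at $q$.

(d) All the geodesics defining $E$ have the same length. By the first variation formula, the covector $(v^\flat,-w^\flat)$ therefore annihilates the image of the differential of $E$ at $v$. Here $w$ is the velocity after one tick.

Finally, fix a smooth temporal function $t:M\to\mathbb R$ all of whose levels are Cauchy hypersurfaces \cite{BS}.

\begin{lem}\label{lem:escape}
For fixed $p$, we have $t(\exp_pv)\to+\infty$ as $v$ leaves every compact subset of $U_pM$.
\end{lem}
\begin{proof}
Any divergent sequence $v_j$ has a subsequence with $v_j/a_j\to\ell$, where $a_j\to\infty$ and $\ell$ is future null. The null geodesic with velocity $\ell$ meets every later level of $t$, whether or not it is complete. Given $c$, choose $s>0$ with $t(\exp_ps\ell)>c$. For large $j$ we have $t(\exp_p(sv_j/a_j))>c$ and $s/a_j<1$. Hence $t(\exp_pv_j)>c$.
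\end{proof}

\section{One relation and diffeomorphism invariance}

The principle that we shall prove is this:
\begin{quote}
\emph{A relabelling of events is an active diffeomorphism carrying one metric to the other if and only if it respects one tick of free fall.}
\end{quote}
Primes will denote objects belonging to a second spacetime.

\begin{thm}\label{thm:main}
Let $(M,g)$ and $(M',g')$ be admissible. Let $\Phi:M\to M'$ be any bijection of sets such that
\begin{equation}
(p,q)\in R\iff(\Phi p,\Phi q)\in R'.
\end{equation}
Then $\Phi$ is a smooth diffeomorphism, it preserves the time orientation, and $\Phi^*g'=g$.
\end{thm}

The converse is immediate. If clocks may accelerate, then one of them can go from $p$ to $q$ in exactly one tick precisely when $d(p,q)\geq1$. For this relation we obtain the following.

\begin{thm}\label{thm:acc}
Let $(M,g)$ and $(M',g')$ be admissible. Let $\Phi:M\to M'$ be a bijection such that $d(p,q)\geq1$ if and only if $d'(\Phi p,\Phi q)\geq1$. Then $\Phi$ is a smooth diffeomorphism. If both spacetimes are real-analytic, then $\Phi^*g'=g$.
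\end{thm}

We recover in turn whole numbers of ticks, the topology, the smooth structure, the light cones and the scale. Until stated otherwise, $\Phi$ satisfies the hypothesis of either theorem.

\begin{lem}\label{lem:ticks}
For every integer $k\geq2$,
\begin{equation}\label{eq:k}
d(p,q)\geq k\iff d'(\Phi p,\Phi q)\geq k.
\end{equation}
\end{lem}
\begin{proof}
By (a), the relation $\{d\geq k\}$ is the $k$-fold composite of $\{d\geq1\}$. This settles the case of Theorem~\ref{thm:acc}. We show that it is also the $k$-fold composite of $R$.

A chain of $k$ ticks from $p$ to $q$ gives $d(p,q)\geq k$. For the converse, follow a maximizer for $k-2$ ticks, which reduces the claim to $k=2$. The function $v\mapsto d(\exp_pv,q)$ is continuous on the connected set $U_pM$. At the velocity of a maximizer it equals $d(p,q)-1\geq1$. By Lemma~\ref{lem:escape}, it vanishes outside a compact set. So it equals $1$ at some $v$. With $z=\exp_pv$, both $(p,z)$ and $(z,q)$ belong to $R$.
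\end{proof}

An event close to a big bang has little past, so we begin with older events. Define the open sets
\begin{equation}
O_c=\{p:\ d(x,p)>c\text{ for some }x\}.
\end{equation}

\begin{lem}\label{lem:cont}
$\Phi$ is continuous on $O_2$.
\end{lem}
\begin{proof}
Let $p_j\to p\in O_2$. Choose $x$ and $y$ with $d(x,p)>2$ and $d(p,y)>2$. By Eq.~\eqref{eq:k}, the points $\Phi p_j$ eventually lie in the compact diamond between $\Phi x$ and $\Phi y$. It suffices to show that any subsequential limit $\Phi\bar p$ has $\bar p=p$. Pass to such a subsequence, and put $C(p)=\{d(p,\cdot)\geq2\}$.

If $d(p,z)>2$, then eventually $d(p_j,z)\geq2$, and so $d'(\Phi p_j,\Phi z)\geq2$. Taking the limit and using Eq.~\eqref{eq:k} again, we get $z\in C(\bar p)$. By (a), $C(p)\subset C(\bar p)$. The same argument for $\Phi^{-1}$ and the sequence $\Phi p_j$ gives the reverse inclusion.

The two sets therefore have the same boundary. Choose a regular pair $(p,q)$ with $d(p,q)=2$, so that this boundary is smooth near $q$. By (c), maximizers from $p$ and from $\bar p$ to $q$ both arrive along its future normal. Both have length $2$, so $\bar p=p$.
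\end{proof}

\begin{lem}\label{lem:smooth}
$\Phi$ is a smooth diffeomorphism. It is analytic if both spacetimes are analytic.
\end{lem}
\begin{proof}
We have $\Phi(O_3)\subset O_2'$ by Eq.~\eqref{eq:k}. Lemma~\ref{lem:cont}, applied to $\Phi$ and $\Phi^{-1}$, shows that $\Phi$ maps $O_3$ homeomorphically onto an open set. In particular the two dimensions agree. Taking boundaries in Eq.~\eqref{eq:k}, we find that for $y\in O_3$, any $x$, and integers $k\geq2$,
\begin{equation}\label{eq:level}
d(x,y)=k\iff d'(\Phi x,\Phi y)=k.
\end{equation}

\emph{Coordinates from clocks.} Fix $p\in O_3$. Let $q$ be the midpoint of a maximizer of length $4$ from $p$ to $r$. The separations $2,2,4$ of these three events are preserved by Eq.~\eqref{eq:level}. Thus maximizers from $\Phi p$ to $\Phi q$ and from $\Phi q$ to $\Phi r$ join up to a maximizer, and both $(p,q)$ and $(\Phi p,\Phi q)$ are regular. We work near these pairs.

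Choose $q_0,\dots,q_n$ near $q$, with $d(p,q_i)=2$, such that any $n$ of the covectors $\partial_1d(p,q_i)$ are independent. Require the same of the covectors $\partial_1d'(\Phi p,\Phi q_i)$. This is possible because a proper linear subspace meets the unit hyperboloid in a nowhere dense set. By (b), each successive choice then only has to avoid finitely many nowhere dense sets.

In the same way, choose for each $i$ points $p_{i1},\dots,p_{i,n-1}$ near $p$, with $d(p_{ij},q_i)=2$, such that the $n$ covectors $\partial_2d(p,q_i)$ and $\partial_2d(p_{ij},q_i)$ are independent. Again require the same of their primed counterparts.

The $n-1$ equations $d(p_{ij},\cdot)=2$ define a smooth curve $e_i(s)$ with $e_i(0)=q_i$, transverse to $\{d(p,\cdot)=2\}$. The primed equations define a curve $e_i'$ with $e_i'(0)=\Phi q_i$. By Eq.~\eqref{eq:level},
\begin{equation}
\Phi(e_i(s))=e_i'(\beta_i(s))
\end{equation}
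for a continuous function $\beta_i$ with $\beta_i(0)=0$.

By the implicit function theorem, the equation $d(x,e_i(\sigma_i(x)))=2$ defines a smooth function $\sigma_i$ near $p$, with $\sigma_i(p)=0$. Its differential at $p$ is a nonzero multiple of $\partial_1d(p,q_i)$. Define $\sigma_i'$ likewise. Then
\begin{equation}\label{eq:beta}
\sigma_i'\circ\Phi=\beta_i\circ\sigma_i.
\end{equation}
Both $(\sigma_1,\dots,\sigma_n)$ and its primed version are charts. Write $\sigma_0=G(\sigma_1,\dots,\sigma_n)$, and similarly for $G'$. By our choices, all first partial derivatives of $G$ and $G'$ are nonzero near the origin. Equation~\eqref{eq:beta} gives
\begin{equation}\label{eq:fe}
\beta_0\big(G(s_1,\dots,s_n)\big)=G'\big(\beta_1(s_1),\dots,\beta_n(s_n)\big).
\end{equation}

\emph{Regularity on $O_3$.} Fix $i\neq j$ in $\{1,\dots,n\}$ and set the other variables to zero. Multiply Eq.~\eqref{eq:fe} by a nonzero smooth bump $\chi(s_j)\geq0$, supported near $0$, and integrate over $s_j$.

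On the left, take $G$ as the integration variable. All dependence on $s_i$ then lies in a smooth factor, so the integral is smooth in $s_i$. The right side is $\Gamma(\beta_i(s_i))$, where
\begin{equation}
\Gamma(a)=\int G'\big(a,\beta_j(s_j)\big)\,\chi(s_j)\,\mathrm ds_j.
\end{equation}
The function $\Gamma$ is smooth and has nonzero derivative, because $\partial_iG'$ has a fixed sign. Hence $\beta_i$ is smooth. By Eq.~\eqref{eq:beta}, $\Phi$ is smooth near $p$, and so $\beta_0$ is smooth too. The construction is symmetric, so $\Phi^{-1}$ is smooth near $\Phi p$.

In the analytic case, $G$ and $G'$ are analytic. Differentiate Eq.~\eqref{eq:fe} with respect to $s_i$ and to $s_j$, and restrict to the $s_i$ axis. Eliminating the derivative of $\beta_0$ gives
\begin{equation}
\frac{\mathrm d\beta_i}{\mathrm ds_i}
=\frac{\mathrm d\beta_j}{\mathrm ds_j}(0)\,
\frac{\partial_iG}{\partial_jG}\,\frac{\partial_jG'}{\partial_iG'}.
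\end{equation}
The right side is an analytic function of $s_i$ and $\beta_i(s_i)$. Thus $\beta_i$, and with it $\Phi$, is analytic.

\emph{The remaining events.} Let $p_0\in M$ be arbitrary. Choose a regular pair $(p_0,q)$ with $d(p_0,q)=4$, so that $q\in O_3$. For $p$ near $p_0$, the sets $S_p=\{d(p,\cdot)=4\}$ form a smooth family of hypersurfaces near $q$. Choose $q(p)\in S_p$ smoothly.

By Eq.~\eqref{eq:level}, $d'(\Phi p,\cdot)=4$ on the smooth hypersurface $\Phi(S_p)$. By (c), a maximizer from $\Phi p$ to $\Phi q(p)$ arrives along the future unit normal $w'(p)$ of this hypersurface. Therefore
\begin{equation}
\Phi p=\exp'_{\Phi q(p)}\big(-4w'(p)\big).
\end{equation}
The right side is smooth in $p$, and analytic in the analytic case. The same reasoning applies to $\Phi^{-1}$.
\end{proof}

We may now put both metrics on $M$, writing $\tilde g=\Phi^*g'$ and marking its objects with tildes. Equation~\eqref{eq:level} holds everywhere. The midpoint argument gives, for every $p$, a pair $(p,q)$ with $d=\tilde d=2$ that is regular for both metrics.

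To find the light cones we need very fast clocks. Their geodesics may be far from maximizing, and $E$ may be singular there. Call $v\in UM$ \emph{simple} if $E$ is an immersion at $v$. The next lemma shows that focusing cannot hide any part of the light cone.

\begin{lem}\label{lem:simple}
Every future null direction, at every point, is a limit of directions of simple vectors.
\end{lem}
\begin{proof}
Use an orthonormal frame near $p$ to label $v\in U_xM$ by its ordinary velocity $u$, a point of the open unit ball $\mathbb B\subset\mathbb R^{n-1}$. Null directions correspond to points $e\in\partial\mathbb B$. The unit vectors in a linear subspace of dimension $k+1$ correspond to the part of $\mathbb B$ in an affine subspace of dimension $k$. Put $f(x,u)=t(\exp_xv)$.

Suppose there are no simple vectors in
\begin{equation}
N=A\times\{u\in\mathbb B:\ |u-e|<\varepsilon\},
\end{equation}
where $A$ is an open neighbourhood of $p$. The rank of $E$ is locally constant on a dense open subset of $N$. Near a point of that subset, write the rank as $2n-1-k$, with $k\geq1$. Locally the image of $E$ is a submanifold $Z$ of codimension $k+1$. Each fibre is a $k$-dimensional submanifold of a single $U_xM$.

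By (d), for every $v$ in the fibre over $z\in Z$, the covector $(v^\flat,-w^\flat)$ belongs to the conormal space of $Z$ at $z$. This space has dimension $k+1$. So the fibre lies in an affine subspace of velocities of dimension at most $k$, and is therefore open in it. In particular, through our point there is a straight segment of velocities on which $f$ is constant.

The Hessian of $f$ with respect to $u$ is thus not positive definite at that point. This is a closed condition, so it holds throughout $N$.

Now let $\varphi(u)=|u+e|^2$. Its maximum on the closed ball is $4$, attained only at $e$. By Lemma~\ref{lem:escape}, for every $K>0$ the function $f(p,\cdot)-K\varphi$ attains its minimum at some $u_K\in\mathbb B$. Since $f(p,\cdot)>t(p)$, every $u\in\mathbb B$ satisfies
\begin{equation}
\varphi(u_K)\geq\varphi(u)-\frac{f(p,u)-t(p)}{K}.
\end{equation}
Hence $u_K\to e$ as $K\to\infty$, and eventually $(p,u_K)\in N$. But at a minimum the Hessian of $f$ is at least $2K$ times the identity. This is a contradiction.
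\end{proof}

\begin{lem}\label{lem:conf}
Under the hypothesis of Theorem~\ref{thm:main}, or that of Theorem~\ref{thm:acc} with analytic metrics, we have $\tilde g=\Omega^2g$ for a positive function $\Omega$.
\end{lem}
\begin{proof}
Suppose first that $R=\tilde R$, and let $m=2n-1$. A small neighbourhood of a simple vector is embedded by $E$ as a hypersurface $Z\subset M\times M$. This hypersurface is contained in the image of $\tilde E$.

The set on which $\tilde E$ is not an immersion has an image of zero $m$-dimensional Hausdorff measure, by the area formula \cite[3.2.3]{Federer}. The rest of the domain of $\tilde E$ is covered by countably many open sets that are embedded as hypersurfaces $\tilde Z_j$. The points at which $Z$ and $\tilde Z_j$ meet transversally form a submanifold of dimension $m-1$. Thus, at almost every point, $Z$ is tangent to some $\tilde Z_j$.

By (d), at such a point $v^\flat$ is proportional to $\tilde g(\tilde v,\cdot)$ for a $\tilde g$-timelike vector $\tilde v$. By continuity, $\tilde g^{-1}(v^\flat,v^\flat)\leq0$ for all simple $v$. Lemma~\ref{lem:simple} then shows that every $g$-null covector is $\tilde g$-causal. The same is true with the metrics exchanged.

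Since $n\geq3$, each half of the $g$-null cone, with the origin removed, is connected. It therefore lies in one half of the $\tilde g$-causal cone, and so does its convex hull. By symmetry the causal cones coincide, and the metrics are conformal.

Now suppose instead that the metrics are analytic. Fix $p$, and consider the open convex cone
\begin{equation}
\mathcal C=\{\lambda v^\flat:\ \lambda>0,\ v\in U_pM\}.
\end{equation}
Write $v(\xi)$ for the unit vector corresponding to $\xi\in\mathcal C$. Define $\tilde{\mathcal C}$ and $\tilde v(\xi)$ similarly.

Near a pair $(p,q)$ that is regular for both metrics and has $d=\tilde d=2$, the sets $\{d\geq2\}$ and $\{\tilde d\geq2\}$ coincide. So $\partial_1d$ and $\partial_1\tilde d$ are positive multiples of each other on the common boundary. By (b),
\begin{equation}\label{eq:exp}
\exp_p\big(2v(\xi)\big)=\widetilde{\exp}_p\big(2\tilde v(\xi)\big)
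\end{equation}
on a nonempty open subset of $\mathcal C\cap\tilde{\mathcal C}$. Both sides are defined and analytic on this convex intersection, so they agree on all of it.

If the cones differed, one of them would contain a boundary point of the other. As $\xi$ approaches that point from within the intersection, one side of Eq.~\eqref{eq:exp} converges. The other leaves every compact set, by Lemma~\ref{lem:escape}. Hence $\mathcal C=\tilde{\mathcal C}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:acc}]
It remains to show that $\Omega=1$. Fix $p$, and take a pair $(p,q)$ that is regular for both metrics and has $d=\tilde d=2$. On the common level set near $(p,q)$, we have
\begin{equation}
(\partial_1d,\partial_2d)=c\,(\partial_1\tilde d,\partial_2\tilde d)
\end{equation}
for a positive function $c$. By Eq.~\eqref{eq:grad}, each of these four covectors has unit length for its own metric. Taking $g$-lengths at a pair $(x,y)$ gives $1=c\,\Omega(x)=c\,\Omega(y)$.

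So, for each $y$ near $q$ with $d(p,y)=2$, the function $\Omega$ is constant on $\{d(\cdot,y)=2\}$ near $p$. Hence $\mathrm d\Omega(p)$ is proportional to $\partial_1d(p,y)$. By (b), these covectors fill an open subset of the unit hyperboloid as $y$ varies. It follows that $\mathrm d\Omega(p)=0$, and $\Omega$ is constant.

The sets $\{d\geq2\}$ and $\{\tilde d\geq2\}$ are equal and nonempty, so the time orientations agree. Thus $\tilde d=\Omega d$. Since $d$ takes every positive value, equality of the two sets forces $\Omega=1$.
\end{proof}

Theorem~\ref{thm:main} says that two admissible metrics on one manifold are related by an active diffeomorphism exactly when their tick relations are isomorphic as abstract directed graphs. The automorphism group of this graph is the group of isometries that preserve the time orientation.

There is no conflict with the theorem of Panagiotopoulos, Sparling and Christodoulou \cite{PSC}, which excludes complete Borel observables with values in a Polish space. Our invariant is a structure up to isomorphism, and it does not assign numerical labels to spacetimes.

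\section{An example}

Imagine an archivist who keeps a card for every event. For each ordered pair of cards, she records whether a clock could fall freely from the first event to the second in exactly one second. She keeps no coordinates, no light signals and no other durations. Then somebody shuffles the cards.

In Minkowski spacetime one might try to fool her with the map
\begin{equation}
(t,\mathbf x)\mapsto(t+\epsilon\sin2\pi t,\mathbf x),\qquad 0<2\pi\epsilon<1.
\end{equation}
Every clock at rest is taken in, since events one second apart at the same place remain so. Only moving clocks detect the change. Theorem~\ref{thm:main} says that they detect every such attempt, including discontinuous ones, in any admissible spacetime. This covers de Sitter spacetime, the Einstein static universe, and the spatially flat dust universe with its big bang.

A small closed universe shows why Lemma~\ref{lem:simple} has to deal with geodesics that do not maximize. Let space be a flat cubic torus of side $L\ll1$. Two events, the second later than the first, are related when
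\begin{equation}
(\Delta t)^2-|\Delta\mathbf x+L\mathbf m|^2=1\quad\text{for some }\mathbf m\in\mathbb Z^{n-1}.
\end{equation}
All maximizers of length one have speeds at most of order $L$. The clocks that approach the light cone wind around the universe many times before they tick. Theorem~\ref{thm:acc} has only maximizers at its disposal, which is why we use analyticity there to reach the light cone. We do not know whether its last assertion holds for all smooth admissible metrics.

Neither of the two global hypotheses can simply be dropped from Theorem~\ref{thm:main}. The slab $0<t<3/2$ of Minkowski spacetime is globally hyperbolic but incomplete. Its events with $1/2\leq t\leq1$ are related to nothing, and may be permuted at will.

The universal cover of anti-de Sitter spacetime of radius $1/\pi$ is timelike complete but not globally hyperbolic. All future timelike geodesics from $p$ meet again after one tick, at a point $\alpha(p)$. So $R$ is the graph of the map $\alpha$, and any bijection commuting with $\alpha$ preserves it. For instance, one may perform an arbitrary diffeomorphism supported in a small ball, and repeat it in all images of that ball under the powers of $\alpha$.

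\end{document}
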